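# The Baker–Gammel–Wills conjecture for Markov functions perturbed by essential singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the diagonal Padé approximants of $\widehat\mu+h$, where $\widehat\mu$ is a Markov function and $h$ is a single-valued function whose singularities have capacity zero. We prove that they always converge in capacity, at the rate given by Markov's theorem. If $h$ is real and of moderate growth, and $\mu$ is not too thin, they converge locally uniformly along a set of indices of density one, so that the Baker–Gammel–Wills conjecture holds for these functions.

*Key words:* Padé approximants, Markov functions, spurious poles, Hankel matrices.

*Mathematics Subject Classification:* 41A21, 30E10, 42C05.

## 1. Introduction

The convergence of diagonal Padé approximants is well understood for three large classes of functions, in each case for a different reason:

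1. Markov functions, because positivity confines the poles of the approximants to an interval;
2. Single-valued functions whose singularities have capacity zero, because they admit very fast rational approximation;
3. Multivalued functions which continue analytically outside a set of capacity zero, because their cuts can be moved into an extremal position.

Padé approximation is not linear, and these results say nothing about the sum of a general function of the first class and one of the second. Such sums are the subject of this paper.

Let $f(z)=\sum_{j\ge0}c_jz^{-j-1}$ be holomorphic at infinity. For each $n$ there are polynomials $P_n$ and $Q_n\not\equiv0$ of degree at most $n$ with
$$Q_n(z)f(z)-P_n(z)=O(z^{-n-1}),\qquad z\to\infty. \tag{1.1}$$
The quotient $\pi_n=P_n/Q_n$ is unique, and is the $n$th diagonal Padé approximant of $f$. We call $f$ *real* if all $c_j$ are real. Our functions have the form
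$$f(z)=\widehat\mu(z)+h(z),\qquad \widehat\mu(z)=\int\frac{d\mu(x)}{z-x}, \tag{1.2}$$
where $\mu$ is a finite positive measure with compact support $S\subset\mathbb R$, and $h$ is holomorphic and zero at infinity. By $\Delta$ we denote a closed interval containing $S$. By $g$ we denote the Green function of $\overline{\mathbb C}\setminus S$ with pole at infinity, with $g\equiv\infty$ if $\operatorname{cap}S=0$.

When $h=0$, Markov's theorem [12] gives, for compact $K\subset\overline{\mathbb C}\setminus\Delta$,
$$\limsup_{n\to\infty}\ \max_K|f-\pi_n|^{1/n}\le\max_K e^{-2g}. \tag{1.3}$$
For regular measures this rate is exact [20, §6.1].

Rational $h$ with poles off $\Delta$ were first considered by A.A. Gonchar [8]. He showed that if the orthogonal polynomials of $\mu$ have ratio asymptotics on $\Delta$, then $\pi_n\to f$ locally uniformly, and each pole of $h$ attracts as many poles of $\pi_n$ as its order. E.A. Rakhmanov [15] proved convergence for every $\mu$ when $h$ is real, and showed that it may fail for complex $h$. Complex measures are treated in [10] and [2], the latter for convergence in capacity. Generalized Nevanlinna and definitizable functions are treated in [4], [5]. In all this work the perturbation is rational.

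At the other extreme, let $\mu=0$ and let $h$ be holomorphic outside a compact set of capacity zero. Then $\pi_n\to f$ in capacity, by the theorem of J. Nuttall [13] and Ch. Pommerenke [14] (see also [7]). No larger exceptional set is admissible [16]. H. Stahl's theorem [19] allows branch points, but it applies to (1.2) only if $\widehat\mu$ continues analytically outside a set of capacity zero. For a general $\mu$ we know of no convergence result of any kind when $h$ has an essential singularity or infinitely many poles.

In Section 3 we settle this question. For every $\mu$, and every $h$ which is holomorphic outside a compact set of capacity zero,
$$\lim_{n\to\infty}\operatorname{cap}\{z\in K:\ |f(z)-\pi_n(z)|^{1/n}\ge e^{-2g(z)}+\varepsilon\}=0 \tag{1.4}$$
for all $\varepsilon>0$ and all compact $K\subset\mathbb C\setminus S$ (Theorem 1 and Corollary 1).

Uniform convergence is more delicate because of spurious poles. Baker, Gammel and Wills [1] conjectured that some subsequence of the diagonal approximants converges locally uniformly in the largest disk of meromorphy about the point of expansion, with the poles removed. D.S. Lubinsky [11] and V.I. Buslaev [3] found counterexamples, and the problem since then has been to determine the classes for which the statement is true. Besides those mentioned above, it is known for certain functions of hyperelliptic type in general position [21].

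Our main result (Theorem 3 in Section 4) establishes the conjecture for (1.2) when $h$ is real, under mild conditions on $\mu$ and on the growth of $h$. The following is a special case. Let $\mu$ have a nonzero absolutely continuous part, and let $h$ be real and of the form
$$h(z)=\sum_{j=1}^{J}H_j\Big(\frac1{z-b_j}\Big),\qquad b_j\in\mathbb C, \tag{1.5}$$
where the $H_j$ are meromorphic functions of finite order in the plane with $H_j(0)=0$. Then there is a set $\Lambda$ of indices, of density one, along which (1.3) holds for every compact $K$ that avoids $\Delta$ and the singularities of $h$. The points $b_j$ may lie on $\Delta$. Along $\Lambda$, each pole of $f$ outside $\Delta$ attracts exactly as many poles of $\pi_n$ as its order. In general the whole sequence does not converge uniformly.

We deduce this from a statement in which neither $\mu$ nor $h$ appears (Theorem 2). The conjecture holds for every real series for which two Hankel matrices of order $m$ have $o(m/\log\log m)$ negative eigenvalues. A bounded number of negative eigenvalues is the setting of [4].

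In Section 3 we multiply $Q_n$ by the denominator of a rational function and obtain quasi-orthogonality with respect to $\mu$. For a fixed denominator this is the method of [8] and [10]; here its degree tends to infinity and the orthogonality is only approximate. The use of rapidly converging rational functions outside sets of small capacity goes back to [6], [13], [14].

We consider only compactly supported measures, and only real functions where uniform convergence is concerned. Section 2 collects three lemmas which do not involve Padé approximants. The last of them is the analytic core of Section 4.

## 2. Auxiliary results

We write $\mathbb P_m$ for the polynomials of degree at most $m$ (with $\mathbb P_m=\{0\}$ if $m<0$), $\mathbb D$ for the unit disk, and $\|\cdot\|_X$ for the maximum norm on $X$. The letter $C$ stands for constants, not always the same, which do not depend on $n$, $m$ or $\ell$.

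Three facts on logarithmic capacity will be used [17, Chapter 5]. If $X$ is compact and $\operatorname{cap}X>0$, then
$$|p(z)|\le\|p\|_X\Big(\frac{\max_{x\in X}|z-x|}{\operatorname{cap}X}\Big)^m,\qquad p\in\mathbb P_m. \tag{2.1}$$
For compact $X$ and any $a\in\mathbb C$,
$$\operatorname{length}\{|x-a|:\ x\in X\}\le4\operatorname{cap}X. \tag{2.2}$$
Finally, the union of a fixed number of compact subsets of a fixed disk has small capacity if each of them does.

**Lemma 1.** *Let $S\subset\mathbb R$ be compact and $a\in\mathbb C\setminus S$. There are a closed disk $B$ with center $a$, disjoint from $S$, and an integer $d\ge1$ with the following property. For every $\ell\ge1$ and every monic polynomial $V$ of degree $2d\ell$ with all its zeros in $B$, there is $N\in\mathbb P_{2d\ell-\ell}$, the moduli of whose coefficients add up to at most $C^\ell$, such that*
$$|N/V-1|\le1/2\quad\text{on }S. \tag{2.3}$$

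*Proof.* The map $y=1/(x-a)$ sends $S\cup\{\infty\}$ to a proper compact subset of a circle or a line, in which $0$ is isolated. By Runge's theorem some polynomial in $y$, of degree $d\ge1$ say, equals $1$ at $y=0$ and has modulus less than $1/10$ on the image of $S$. Multiplying by $(x-a)^d$ we obtain a monic polynomial $Z$ of degree $d$ with $|Z(x)|<|x-a|^d/10$ on $S$. If $B$ is small, then $|Z|\le|v|/10$ on $S$ for every monic $v$ of degree $d$ with zeros in $B$.

Factor $V=v_1\cdots v_{2\ell}$ into such polynomials and expand
$$V=\prod_{i=1}^{2\ell}\big((v_i-Z)+Z\big).$$
As in the usual amplification by majority vote, let $N$ be the sum of those terms which contain at least $\ell$ factors $v_i-Z$. These factors have degree less than $d$, so $\deg N\le2d\ell-\ell$. The bound on the coefficients is clear.

Each of the remaining terms, of which there are at most $4^\ell$, contains more than $\ell$ factors $Z$. On $S$ its modulus is therefore at most $(1/10)^\ell(11/10)^\ell|V|$. Hence $|N/V-1|\le0.44^\ell$. ∎

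Let $F(\zeta)=\sum F_j\zeta^j$ be a power series with real coefficients, and let $[F]_\ell$ be its section of degree $\ell-1$. The inner product and norm of the Hardy space $H^2(\mathbb D)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$. On the real polynomials $p=\sum p_j\zeta^j$ in $\mathbb P_{\ell-1}$ consider the Toeplitz form
$$\Theta(p)=\langle[Fp]_\ell,p\rangle=\sum_{i\ge j}F_{i-j}p_ip_j. \tag{2.4}$$
We denote by $\kappa_\ell(F)$ its number of negative squares, that is, the largest dimension of a subspace on which it is negative definite. This number does not increase if we add a positive constant to $F$ or multiply $F$ by one.

The next lemma is an elementary weak form of the Krein–Langer factorization [9].

**Lemma 2.** *Suppose that $F(0)\ge0$ and $\kappa_\ell(F)\le\kappa$, where $\kappa$ is an integer. Then there are $q\in\mathbb P_\kappa$ and $u\in H^2$ with $\|q\|_2=1$, $\|u\|_2\le1$ and*
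$$q(F-1)-u(F+1)=O(\zeta^\ell). \tag{2.5}$$
*If $\kappa_\ell(F)\le\kappa$ for all $\ell$, the left-hand side can be made identically zero. If $\kappa=0$ and $F(0)=1$, one can take $q=1$ and $|u(\zeta)|\le|\zeta|$ in (2.5).*

*Proof.* If $\kappa\ge\ell$, take $q=\zeta^\ell$ and $u=0$. Otherwise put $s=(F-1)/(F+1)$. The map $p\mapsto q=[Fp]_\ell+p$ is a linear bijection of the real polynomials in $\mathbb P_{\ell-1}$, and $[sq]_\ell=[Fp]_\ell-p$. Hence
$$\|q\|_2^2-\|[sq]_\ell\|_2^2=4\Theta(p).$$
The form on the left therefore cannot be negative definite on the real polynomials in $\mathbb P_\kappa$, which have dimension $\kappa+1$. Choose a unit vector $q$ in this space on which it is nonnegative, and set $u=[sq]_\ell$.

The second assertion follows by taking a weak limit as $\ell\to\infty$. If $\kappa=0$, the map $q\mapsto[sq]_\ell$ is a contraction. By Schur's theorem [18] there is then a holomorphic $u$ with $|u|\le1$ in $\mathbb D$ and $u-s=O(\zeta^\ell)$. When $F(0)=1$ we have $u(0)=0$, and Schwarz' lemma applies. ∎

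We also need the following form of Schwarz' lemma. Let $\Omega\subset\mathbb D$ be a domain containing $0$, and let $K'\subset\Omega$ be compact. There are $\sigma\in(0,1)$ and a compact $K''\subset\Omega$ such that
$$\|H\|_{K'}\le\sigma^\ell\|H\|_{K''}\quad\text{whenever $H$ is holomorphic in $\Omega$ and }H=O(\zeta^\ell). \tag{2.6}$$
To see this, use the Green function with pole at $0$ of a relatively compact subdomain containing $K'\cup\{0\}$. Taking $H=\zeta$ shows that $|\zeta|\le\sigma$ on $K'$.

Put $\psi(\ell)=\log\log(\ell+16)$, so that $\psi\ge1$. A function with $\kappa_\ell(F)=0$ for all $\ell$ has nonnegative real part in $\mathbb D$. The following lemma shows that this property survives a small proportion of negative squares, wherever $F$ is holomorphic. It is essential that $\varepsilon$ does not depend on the size of $F$.

**Lemma 3.** *Let $\Omega\subset\mathbb D$ be a domain containing $0$, and let $K\subset\Omega$ be compact. There is $\varepsilon>0$, depending only on $\Omega$ and $K$, with the following property. If $F\not\equiv0$ is holomorphic in $\Omega$, has real Taylor coefficients, and satisfies*
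$$\kappa_\ell(F)\le\varepsilon\ell/\psi(\ell),\qquad\ell=1,2,\dots, \tag{2.7}$$
*then $\operatorname{Re}F>0$ on $K$.*

*Proof.* Choose $r>0$ so that the closed $2r$-neighborhood $K'$ of $K$ lies in $\Omega$. Write the constant in (2.6) as $\sigma=e^{-4\eta}$. Fix $j_0\ge0$ with
$$\sigma+\frac2{1-\sigma}\sum_{j\ge j_0}e^{-\eta2^j}<1. \tag{2.8}$$
Then take $\varepsilon<2^{-j_0}$ so small that
$$8\sum_{j\ge0}\exp\big(-\eta\,\psi(2^j)/\varepsilon\big)<r. \tag{2.9}$$
This is possible because $\psi\ge1$ and $\psi(2^j)\ge\log(j\log2)$ for $j\ge1$.

Assume first that $F(0)=1$. For $\ell=2^j$, $j\ge j_0$, let $q_\ell,u_\ell$ be given by Lemma 2 with $\kappa=\kappa_\ell(F)$. When $\kappa=0$ we take $q_\ell=1$ and $|u_\ell(\zeta)|\le|\zeta|$. By (2.7) this is the case for $j=j_0$.

Let
$$X_\ell=\{\zeta\in\overline{\mathbb D}:\ |q_\ell(\zeta)|\le e^{-\eta\ell}\}.$$
This set is empty if $\kappa=0$. Otherwise, since $\|q_\ell\|_{\partial\mathbb D}\ge1$, (2.1) and (2.7) give
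$$\operatorname{cap}X_\ell\le2e^{-\eta\ell/\kappa}\le2\exp(-\eta\psi(\ell)/\varepsilon).$$
Let $a\in K$. By (2.2) and (2.9) there is a circle $\Gamma$ with center $a$ and radius in $(r,2r)$ which meets none of the sets $X_\ell$.

By (2.5), the function $u_{2\ell}q_\ell-u_\ell q_{2\ell}$ is $O(\zeta^\ell)$. Its Taylor coefficients are bounded by $2$. Thus on $\Gamma$
$$\Big|\frac{u_{2\ell}}{q_{2\ell}}-\frac{u_\ell}{q_\ell}\Big|\le\frac{2\sigma^\ell}{1-\sigma}\,e^{3\eta\ell}=\frac{2e^{-\eta\ell}}{1-\sigma}.$$
Together with (2.8), this shows that $u_\ell/q_\ell$ converges on $\Gamma$ to a function $s$ with $|s|<1$.

The left-hand side of (2.5) is holomorphic in $\Omega$, and it is bounded on $K''$ by a constant $C_F$ independent of $\ell$. By (2.6),
$$\Big|F-1-\frac{u_\ell}{q_\ell}(F+1)\Big|\le C_F\,\sigma^\ell e^{\eta\ell}\to0\quad\text{on }\Gamma.$$
Hence $F-1=s(F+1)$ on $\Gamma$, which implies $\operatorname{Re}F>0$ there. By the minimum principle, $\operatorname{Re}F>0$ for $|\zeta-a|<r$.

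In the general case, (2.7) with $\ell=1$ gives $F(0)\ge0$. Apply what we have proved to $(F+t)/(F(0)+t)$ and let $t\downarrow0$. We get $\operatorname{Re}F\ge0$ for $|\zeta-a|<r$. If $\operatorname{Re}F(a)=0$, then $F$ is a purely imaginary constant. Since $F(0)$ is real, this would mean $F\equiv0$. ∎

## 3. Convergence in capacity for perturbations in Gonchar's class

Let $h$ be holomorphic in $|z|\ge R$, including infinity. Denote by $\rho_k(h)$ the distance, in the maximum norm on this set, from $h$ to the rational functions of degree at most $k$.

**Definition 1.** *We say that $h$ belongs to Gonchar's class if $\rho_k(h)^{1/k}\to0$ for some $R$, and hence for all larger $R$.*

Every function which is holomorphic outside a compact set of capacity zero belongs to this class (see [6], [7], [14]).

**Theorem 1.** *Let $f$ be given by (1.2), where $\mu$ is any finite positive measure with compact support $S\subset\mathbb R$ and $h$ belongs to Gonchar's class. Let $D\subset\overline{\mathbb C}\setminus S$ be a domain containing infinity to which $h$ extends holomorphically. Then (1.4) holds for every $\varepsilon>0$ and every compact $K\subset D\setminus\{\infty\}$.*

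*Proof.* Fix $a\in D\setminus\{\infty\}$ and $0<\varepsilon<\gamma<g(a)$. By compactness and the continuity of $e^{-2g}$, it suffices to find a closed disk $B$ with center $a$ such that
$$\operatorname{cap}\{z\in B:\ |f(z)-\pi_n(z)|\ge e^{-2(\gamma-\varepsilon)n}\}\to0. \tag{3.1}$$

There is a nonconstant polynomial $t_0$ with $|t_0|\le1$ on $S$ and $|t_0(a)|>e^{\gamma\deg t_0}$ (a multiple of a Fekete polynomial; see [17, §5.5]). Take $B\subset D$ so small that the last inequality holds throughout $B$ and Lemma 1 applies.

Choose $R\ge1$ as in Definition 1, and so large that $S\subset\{|z|<R\}$ and $\{|z|\ge R\}\subset D$. We write $\|\cdot\|$ for the maximum norm on $|z|=R$, and $\|\cdot\|_\mu$ for the norm of $L^2(\mu)$. The symbol $\delta_n$ denotes positive sequences, not always the same, with $\delta_n^{1/n}\to0$. Throughout, $n$ is large.

For each fixed $m$ we have $\rho_{\lfloor n/m\rfloor}(h)^{1/n}\to0$. Letting $m$ grow slowly, we find $k=k_n=o(n)$ and rational functions $r=U/T$ such that
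$$|h-r|\le\delta_n\quad\text{for }|z|\ge R.$$
Here $T$ is monic with its zeros in $|z|<R$, and $\deg U\le\deg T\le k$.

Write $Q=Q_n$, $P=P_n$ and $W=TQ$, and normalize $Q$ by $\|W\|=1$. Since $|T|\ge1$ on $|z|=2R$, we have $\|Q\|\le C^n$.

The function $Th-U$ is bounded by $C^n$ on any fixed compact subset of $D\setminus\{\infty\}$, and by $\delta_n$ on a fixed disk in $|z|>R$. The two-constants theorem therefore gives
$$|Q(Th-U)|\le\delta_n\quad\text{on }B. \tag{3.2}$$

Let $Y\in\mathbb P_{n-k-1}$. By (1.1), the integral of $WYf$ over $|z|=R$ vanishes. So does that of the polynomial $WYr=QUY$. Consequently
$$\Big|\int WY\,d\mu\Big|=\Big|\frac1{2\pi i}\int_{|z|=R}WY(h-r)\,dz\Big|\le\delta_n\|Y\|,\qquad Y\in\mathbb P_{n-k-1}. \tag{3.3}$$

With $d$ as in Lemma 1, put $\ell=2k+1$ and $j=2d\ell=o(n)$. Let $t$ be the highest power of $t_0$ whose degree is at most $n-j$. Then
$$\|t\|_S\le1,\qquad\|t\|\le C^n,\qquad|t|\ge e^{\gamma n-o(n)}\ \text{ on }B. \tag{3.4}$$

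We first estimate the linearized error. Put
$$E(z)=\int\frac{W(x)}{z-x}\,d\mu(x).$$
Since $W\widehat\mu-E$ is a polynomial, there is a polynomial $Z$ with
$$T(Qf-P)=E+Q(Th-U)+Z.$$
Both $T(Qf-P)$ and $E$ vanish at infinity. Hence $-Z$ is the polynomial part of $Q(Th-U)=W(h-r)$, and Cauchy's estimates give $|Z|\le\delta_n$ on $B$. Moreover,
$$t(z)E(z)=\int\frac{W(x)t(x)}{z-x}\,d\mu(x)+\int W(x)\frac{t(z)-t(x)}{z-x}\,d\mu(x).$$
For $z\in B$ the last integral is at most $\delta_n$ in modulus, by (3.3). Using (3.2) and (3.4) we obtain
$$|T(Qf-P)|\le e^{-\gamma n+o(n)}\|W\|_\mu+\delta_n\quad\text{on }B. \tag{3.5}$$

Next we bound $W$ from below. We claim that
$$\operatorname{cap}X_n\to0,\qquad X_n=\{z\in B:\ |W(z)|\le e^{(\gamma-\varepsilon)n}\|W\|_\mu\}. \tag{3.6}$$
Suppose that $\operatorname{cap}X_n\ge c>0$ along a subsequence, to which we now restrict ourselves. From (2.1) and $\|W\|=1$ it follows that
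$$\|W\|_\mu\ge C^{-n}. \tag{3.7}$$

Let $z_1,\dots,z_j$ be Fekete points of $X_n$, and let $V(x)=\prod(x-z_i)$. Let $I\in\mathbb P_{j-1}$ interpolate $W/t$ at these points. The fundamental Lagrange polynomials at Fekete points are bounded by $1$ on $X_n$, and hence, by (2.1), by $C^j$ in $|z|\le R$. In view of (3.4) and the definition of $X_n$,
$$\|I\|\le e^{-\varepsilon n+o(n)}\|W\|_\mu. \tag{3.8}$$

The polynomial $W-It$ has degree at most $n+k$ and is divisible by $V$. With $N$ from Lemma 1, the function
$$Y_0=(W-It)\,N/V$$
is thus a polynomial of degree at most $n+k-\ell=n-k-1$. Estimating it on a circle where $|V|\ge1$, we find $\|Y_0\|\le C^n$.

Let $Y$ be obtained from $Y_0$ by conjugating the coefficients, so that $Y=\overline{Y_0}$ on $S$. By (2.3), (3.4) and (3.8),
$$\operatorname{Re}\int WY\,d\mu\ge\tfrac12\|W\|_\mu^2-\tfrac32\|W\|_\mu\|It\|_\mu\ge\tfrac14\|W\|_\mu^2.$$
Now (3.3) yields $\|W\|_\mu^2\le\delta_n$, which contradicts (3.7). This proves (3.6).

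Finally, let $\delta_n$ be the sequence in (3.5). By (2.1), the set of points of $B$ where $|W|\le\delta_n^{1/2}$ has capacity tending to zero. Outside this set and $X_n$,
$$|f-\pi_n|=\frac{|T(Qf-P)|}{|W|}\le e^{-(2\gamma-\varepsilon)n+o(n)}+\delta_n^{1/2},$$
and (3.1) follows. ∎

A compact set of capacity zero does not disconnect a domain, and it has compact neighborhoods of arbitrarily small capacity. Hence we have:

**Corollary 1.** *If $h$ is holomorphic outside a compact set of capacity zero, then (1.4) holds for every $\mu$ and every compact $K\subset\mathbb C\setminus S$.*

**Remark 1.** For $\mu=0$ this is the Nuttall–Pommerenke theorem. The exponent $2g$ cannot be improved, as the case $h=0$ shows.

## 4. Uniform convergence for series with few negative squares

From now on $f$ is real, and we take $P_n$ and $Q_n$ real. Let $L$ be the functional on polynomials defined by $L(x^j)=c_j$. Equivalently, $L(p)$ is the integral of $pf/(2\pi i)$ over a large circle. Then (1.1) says that
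$$L(pQ_n)=0,\qquad p\in\mathbb P_{n-1}. \tag{4.1}$$
Put $w_0(x)=1$ and $w_1(x)=1-x^2$.

**Definition 2.** *We denote by $\nu(m)$ the total number of negative eigenvalues of the two Hankel matrices*
$$(c_{i+j})_{i,j=0}^m,\qquad(c_{i+j}-c_{i+j+2})_{i,j=0}^m.$$
*In other words, $\nu(m)$ is the total number of negative squares of the forms $L(w_0p^2)$ and $L(w_1p^2)$ on the real polynomials in $\mathbb P_m$. For $m<0$ we set $\nu(m)=0$.*

The sequence $\nu$ is nondecreasing. It vanishes for Markov functions with $S\subset[-1,1]$.

The substitution $z=\frac12(\zeta+\zeta^{-1})$ maps $\mathbb D$ conformally onto $\overline{\mathbb C}\setminus[-1,1]$. For a real function $G$, holomorphic and zero at infinity, with functional $L_G$, we put
$$G^\circ(\zeta)=\tfrac12(\zeta^{-1}-\zeta)\,G(z)=L_G(1)+2\sum_{j\ge1}L_G(\cos j\theta)\,\zeta^j.$$
Here $\cos j\theta$ is regarded as a polynomial in $x=\cos\theta$, and the expansion is that of the Poisson kernel.

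A real $p\in\mathbb P_{\ell-1}$ can be written as
$$p(e^{i\theta})=A_0(x)+i\sin\theta\,A_1(x),$$
with real $A_0\in\mathbb P_{\ell-1}$ and $A_1\in\mathbb P_{\ell-2}$ depending linearly on $p$. The form (2.4) of $G^\circ$ is then
$$\Theta(p)=L_G\big(|p(e^{i\theta})|^2\big)=L_G(w_0A_0^2)+L_G(w_1A_1^2). \tag{4.2}$$

We apply this to
$$G_n=Q_n(Q_nf-P_n),$$
whose functional is $p\mapsto L(Q_n^2p)$. The function $G_n$ is holomorphic wherever $f$ is, and it vanishes at the finite zeros of $Q_n$ lying there. The next lemma shows that only the negative squares which appear near the index $n$ affect it.

**Lemma 4.** *For all $n$ and $\ell\ge1$,*
$$\kappa_\ell(G_n^\circ)\le\nu(n+\ell)-\nu(n-\ell-1). \tag{4.3}$$

*Proof.* On pairs of real polynomials consider the form
$$(p_0,p_1)\mapsto L(w_0p_0^2)+L(w_1p_1^2).$$
It has $\nu(m)$ negative squares on $\mathbb P_m\times\mathbb P_m$. By (4.2), the map $p\mapsto(Q_nA_0,Q_nA_1)$ carries a subspace on which $\Theta$ is negative definite onto a negative definite subspace of $\mathbb P_{n+\ell}\times\mathbb P_{n+\ell}$ of the same dimension.

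By (4.1), this image is orthogonal to $\mathbb P_{n-\ell-1}\times\mathbb P_{n-\ell-1}$. The latter space contains a negative definite subspace of dimension $\nu(n-\ell-1)$. The sum of two orthogonal negative definite subspaces is direct and negative definite, and (4.3) follows. ∎

A set $\Lambda$ of positive integers has *density one* if it contains $M-o(M)$ of the integers up to $M$. We use the standard fact that, given countably many sets of density one, there is a set of density one which is contained in each of them apart from finitely many elements.

**Lemma 5.** *Suppose that*
$$\nu(m)=o(m/\log\log m). \tag{4.4}$$
*Then there is a set $\Lambda$ of density one such that, for each $\varepsilon>0$ and all sufficiently large $n\in\Lambda$,*
$$\nu(n+\ell)-\nu(n-\ell-1)\le\varepsilon\ell/\psi(\ell),\qquad\ell=1,2,\dots. \tag{4.5}$$

*Proof.* It suffices to show that for fixed $\varepsilon$ only $o(M)$ integers $n\le M$ violate (4.5). Let $M$ be large. By (4.4), the inequality holds for $n\le M$ and $\ell\ge M$.

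Hence every exceptional $n\le M$ is the center of an interval $[n-\ell,n+\ell]$, with $\ell<M$, on which the jumps $\nu(m)-\nu(m-1)$ add up to more than $\varepsilon\ell/\psi(M)$. A minimal subfamily of these intervals with the same union covers no point more than twice. Each interval contains at most $3\ell$ integers. The number of exceptional $n\le M$ is therefore at most
$$6\,\psi(M)\,\nu(2M)/\varepsilon=o(M).\qquad∎$$

**Theorem 2.** *Let $f$ be real, holomorphic and zero at infinity, and satisfy (4.4). There is a set $\Lambda$ of density one with the following property. Let $D\subset\overline{\mathbb C}\setminus[-1,1]$ be any domain containing infinity to which $f$ extends meromorphically, and let $D_0$ be $D$ with the poles of $f$ removed. Then for every compact $K\subset D_0$*
$$\limsup_{n\to\infty,\ n\in\Lambda}\|f-\pi_n\|_K^{1/n}<1. \tag{4.6}$$
*Moreover, if $c\in D$ is a pole of $f$ of order $m$, then every sufficiently small disk about $c$ contains exactly $m$ poles of $\pi_n$, for all large $n\in\Lambda$.*

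*Proof.* If $f$ is rational, then $\pi_n=f$ for large $n$. So we may assume that it is not, and then $G_n\not\equiv0$. Take $\Lambda$ from Lemma 5, and let $\Omega\subset\mathbb D$ correspond to $D_0$. Lemmas 3, 4 and 5 show that on any given compact subset of $\Omega$
$$\operatorname{Re}G_n^\circ>0\quad\text{for all large }n\in\Lambda. \tag{4.7}$$
At $\zeta=0$ this reads $L(Q_n^2)>0$. By (4.1) it follows that $\deg Q_n=n$, and hence
$$f-\pi_n=O(z^{-2n-1}).$$
At the other points, (4.7) implies $Q_n\ne0$. Thus $\pi_n$ has no poles on a given compact subset of $D_0$ when $n\in\Lambda$ is large. In the rest of the proof $n$ is such an index.

The functional $L_{\pi_n}$ agrees with $L$ on $\mathbb P_{2n-1}$ and vanishes on the multiples of $Q_n$. So $L_{\pi_n}(w_ip^2)$ depends only on the remainder of $p$ modulo $Q_n$. It equals $L(w_ip^2)$ on $\mathbb P_{n-2}$, which has codimension one among the remainders. By (4.2),
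$$\kappa_\ell(\pi_n^\circ)\le\nu(n)+2\quad\text{for all }\ell.$$
We apply Lemma 2 to $\pi_n^\circ+|c_0|$, whose value at $0$ is $c_0+|c_0|\ge0$. It provides $q\in\mathbb P_{\nu(n)+2}$ and $u\in H^2$ with $\|q\|_2=1$, $\|u\|_2\le1$ and
$$(q-u)(\pi_n^\circ+|c_0|)=q+u.$$
Put $F=f^\circ+|c_0|$ and $H=q(F-1)-u(F+1)$. Then
$$H=(q-u)(f^\circ-\pi_n^\circ)=(q-u)(F+1)-2q. \tag{4.8}$$

Let $K'\subset\Omega$ be the closed $2r$-neighborhood of the image of $K$, with $r$ small. The function $H$ is holomorphic in $\Omega$, is bounded on compact sets uniformly in $n$, and is $O(\zeta^{2n})$. By (2.6), $|H|\le C\sigma^{2n}$ on $K'$.

At the points of $K'$ where $|q|>\sigma^n$, the second equality in (4.8) gives $|q-u|\ge\sigma^n/C$. The first then gives
$$|f^\circ-\pi_n^\circ|\le C\sigma^n. \tag{4.9}$$
By (2.1), the set $\{\zeta\in\overline{\mathbb D}:|q|\le\sigma^n\}$ has capacity at most $2\sigma^{n/(\nu(n)+2)}$, which tends to zero. By (2.2), every point of the image of $K$ is therefore the center of a circle in $K'$ on which (4.9) holds. Since $\pi_n^\circ$ has no poles in $K'$, the maximum principle gives (4.6).

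Now let $\Gamma$ be a small circle about a pole $c$ of order $m$. By (4.7), $G_n$ has winding number zero on $\Gamma$. Hence the holomorphic function
$$(z-c)^mG_n=Q_n\cdot(z-c)^m(Q_nf-P_n)$$
has exactly $m$ zeros inside $\Gamma$, and $Q_n$ has at most $m$.

Suppose that $\pi_n$ had fewer than $m$ poles inside $\Gamma$ for infinitely many $n\in\Lambda$. Let $v_n$ be the monic polynomial with these poles as its zeros. Along a subsequence $v_n\to v$, and $v_n\pi_n\to vf$ uniformly on $\Gamma$. Then $vf$ would be holomorphic at $c$, with $v\not\equiv0$ and $\deg v<m$. This is impossible. ∎

**Remark 2.** If $\nu$ is bounded, then (4.5) holds for all large $n$, and $\Lambda$ can be taken to be the set of all positive integers. In this way one recovers the convergence theorems of [15] and [4] for real rational perturbations.

We return to (1.2). Assume that $S$ is infinite, and let $\tau_n$ be the leading coefficient of the $n$th orthonormal polynomial of $\mu$. Our condition on the measure is
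$$\limsup_{n\to\infty}\tau_n^{1/n}<\infty. \tag{4.10}$$
It holds whenever the capacities of the Borel sets of full $\mu$-measure are bounded away from zero [20, §1.1]. In particular, it holds if $\mu$ has a nonzero absolutely continuous part.

Our condition on the perturbation is that, for some $R$,
$$\lim_{k\to\infty}\frac{\log\rho_k(h)}{k\log\log k}=-\infty. \tag{4.11}$$
It is satisfied by rational functions and is preserved under sums. It also holds for the functions (1.5). Indeed, write $H_j$ as a quotient of entire functions of finite order whose denominator does not vanish at $0$, and truncate both Taylor series. For large $R$ this gives $\rho_k\le Ck^{-\alpha k}$ with some $\alpha>0$.

**Theorem 3.** *Let $f=\widehat\mu+h$, where $\mu$ satisfies (4.10), $S\subset\Delta$, and $h$ is real and satisfies (4.11). Then the conclusions of Theorem 2 hold with $\Delta$ in place of $[-1,1]$. Furthermore, for every compact $K\subset D_0$,*
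$$\limsup_{n\to\infty,\ n\in\Lambda}\|f-\pi_n\|_K^{1/n}\le\max_Ke^{-2g}. \tag{4.12}$$

*Proof.* After a real affine change of variable we may assume that $\Delta=[-1,1]$. Take $R\ge2$ such that (4.11) holds, and let $\|\cdot\|$ be the maximum norm on $|z|=R$.

The $j$th orthonormal polynomial has its zeros in $[-1,1]$, so its norm is at most $\tau_j(R+1)^j$. Expanding in these polynomials and using (4.10), we get $\|p\|^2\le C^m\int|p|^2d\mu$ for $p\in\mathbb P_m$, $m\ge1$. Now $0\le w_i\le1$ on $S$, and $|w_i|\ge1$ on $|z|=R$. Hence for real $p\in\mathbb P_m$
$$\int w_ip^2\,d\mu\ge\int(w_ip)^2\,d\mu\ge C^{-m}\|p\|^2,\qquad i=0,1. \tag{4.13}$$

Fix $A>0$ and put $k=\lceil m/(A\log\log m)\rceil$. By (4.11) there are rational functions $r=U/T$ of degree at most $k$, without poles in $|z|\ge R$, such that $\|h-r\|^{1/m}\to0$.

The real polynomials in $\mathbb P_m$ which are divisible by $T(z)\overline{T(\bar z)}$ form a subspace of codimension at most $2k$. For $p$ in this subspace $w_ip^2r$ is a polynomial, so that
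$$L(w_ip^2)=\int w_ip^2\,d\mu+\frac1{2\pi\sqrt{-1}}\int_{|z|=R}w_ip^2(h-r)\,dz.$$
The last term is at most $C\|h-r\|\,\|p\|^2$ in modulus. By (4.13), both forms are positive definite on the subspace when $m$ is large. Thus $\nu(m)\le4k$. Since $A$ is arbitrary, (4.4) holds, and Theorem 2 applies.

It remains to prove (4.12). Let $B\subset D_0$ be a closed disk in the finite plane, and let $\varepsilon>0$. By Theorem 1 and (2.2), for large $n$ there is a concentric circle in $B$, of more than half the radius of $B$, on which
$$|f-\pi_n|^{1/n}\le\max_Be^{-2g}+\varepsilon.$$
For large $n\in\Lambda$ the function $f-\pi_n$ is holomorphic in $B$, so the same bound holds inside this circle. Covering $K$ by small disks gives (4.12) when $\infty\notin K$. A neighborhood of infinity is handled by applying this to a large circle and using the maximum principle once more. ∎

In the original variables of Baker, Gammel and Wills the result reads as follows.

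**Corollary 2.** *Let $\mu$ satisfy (4.10). Let $H$ be a meromorphic function of finite order in the plane, holomorphic at $0$ and with real Taylor coefficients. Put*
$$\Phi(w)=\int\frac{w\,d\mu(x)}{1-xw}+H(w).$$
*Then, along a set of density one, the diagonal Padé approximants of $\Phi$ at $0$ converge to $\Phi$ uniformly on every compact subset of its largest disk of meromorphy that contains no pole of $\Phi$.*

*Proof.* We have $\Phi(1/z)-\Phi(0)=\widehat\mu(z)+h(z)$, with $h(z)=H(1/z)-H(0)$. The approximants of $\Phi$ are $\Phi(0)+\pi_n(1/w)$.

Let $b$ be the largest modulus of an accumulation point of $S$. Since $\widehat\mu$ is not meromorphic at such a point, the disk in question is contained in $|w|<1/b$.

For $b'>b$ the measure $\mu$ has only finitely many mass points outside $[-b',b']$. Transfer them to $h$, and let $\mu'$ be the remaining measure. Let $V$ be the monic polynomial, of degree $d$ say, whose zeros are these points. For monic real $p$ of degree $n$,
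$$C\int p^2\,d\mu'\ge\int(pV)^2\,d\mu\ge\tau_{n+d}^{-2}.$$
So $\mu'$ satisfies (4.10), and Theorem 3 applies with $D=\{|z|>b'\}$. Let $b'$ decrease to $b$ through a sequence, and combine the resulting sets of density one. ∎

This covers, for instance, $\log(1+w)+e^w$ and $\log(1+w)+\tan w$, for which Stahl's theorem gives convergence in capacity only.

**Remark 3.** In Theorem 3 one cannot always use the whole sequence. Let $\mu$ be the Chebyshev measure on $[-1,1]$, and let
$$h(z)=\sum_{k\ge1}\frac{a_k}{z-x_k},\qquad x_k=2+\frac1k.$$
We choose the real numbers $a_k\ne0$ inductively.

Suppose that $a_1,\dots,a_{k-1}$ are fixed. Let $L$ and $Q_n$ belong to $\widehat\mu$ plus the corresponding partial sum, with $Q_n$ monic, and put $c=x_k$. We use [10, Theorem 4 and Corollary 2]. By these results, for large $n$ the form $L(pq)$ is nondegenerate on $\mathbb P_{n-1}$, and the ratios of consecutive terms of the sequence $Q_n(c)^2/L(Q_n^2)$ tend to $(c+\sqrt{c^2-1})^2>1$.

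Define $J_n\in\mathbb P_{n-1}$ by $L(J_np)=p(c)$ for $p\in\mathbb P_{n-1}$. Then
$$J_{n+1}(c)-J_n(c)=Q_n(c)^2/L(Q_n^2),$$
so $|J_n(c)|\to\infty$.

Now add the term $a/(z-c)$. If $1+aJ_n(c)\ne0$, the form remains nondegenerate on $\mathbb P_{n-1}$, so the new approximant of index $n$ is irreducible. Its monic denominator is
$$Q_n-\frac{a\,Q_n(c)}{1+aJ_n(c)}\,J_n.$$
As $a\to-1/J_n(c)$ the coefficients become unbounded, and so does a zero. We can therefore choose $n_k>n_{k-1}$ and an arbitrarily small $a_k$ for which the approximant of index $n_k$ has a pole of modulus greater than $k$.

This property persists if the later $a_j$ are small enough. We also require $|a_k|\le e^{-k^2}$, which ensures (4.11). The resulting $f$ satisfies the hypotheses of Theorem 3, but the whole sequence $\pi_n$ does not converge uniformly in any neighborhood of infinity.

We close with two limitations. The factor $\log\log k$ in (4.11) is needed only to sum the capacities in (2.9), and we do not know whether Theorem 3 holds for every real $h$ in Gonchar's class. Also, counting negative squares requires a real function, so for complex $h$ we have proved convergence in capacity only.
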